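\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Optimal bounds on the spectra of nonextensive thermal sources of cosmic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ``knee'' in the energy spectrum of cosmic rays (CR) has been ascribed
to an abrupt change of the heat capacity of a thermal source whose
temperature fluctuates. We allow the heat capacity to be an arbitrary
function of temperature, with values between $C_1$ and $C_2$, and determine
exactly which data such a source can reproduce. If $N$ values of the flux
can be obtained at all, they are obtained with at most $N-1$ jumps between
$C_1$ and $C_2$, and two such ``staircases'' enclose every other solution
at all energies. It follows that an abrupt change gives the sharpest
possible knee, and that the spectral index obeys
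$d\gamma/d\ln E<(C_2-C_1)\sqrt{(\gamma+2)/2\pi}$, with the best constant.
For the slopes measured by LHAASO the sharpness of the knee cannot exceed
$3.32$ unless the heat capacity overshoots its asymptotic values; the
measured sharpness is $4.2\pm0.1\pm0.5$. We also find the asymptotically
exact bound for unrestricted temperature fluctuations, and the optimal
bound for populations of accelerators with smooth cutoffs.
\end{abstract}

\section{Introduction}\label{sec:I}

The CR flux falls as a power of energy, $E^{-\gamma}$, with an index which
grows from about $2.7$ to about $3.1$ at the ``knee'' near $4$ PeV. The
LHAASO experiment has measured the width of this feature, both for all
particles \cite{LHAASO1} and for protons \cite{LHAASO2}, so that a model of
its origin now has to account for its shape as well as for the two slopes.
One class of models rests on nonextensive statistics \cite{Tsallis}. In
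\cite{TAB} the knee was fitted as a crossover between two nonextensive
regimes, whereas in \cite{Beck,YB,Smolla} the power law was derived from
fluctuations of temperature, i.e., from superstatistics \cite{WW,BC}. Wilk
and W\l odarczyk \cite{source} combined these ideas into a generalized
nonextensive thermal approach (GNTA). There the index measures the heat
capacity of the source, $C=\gamma+2$, and the knee is described by joining
two gamma distributions of the inverse temperature, which represents one
abrupt change of $C$. Smooth or repeated changes were not treated, and no
restriction on the shape of the knee was obtained.

Later work has approached such mixtures from two sides. In \cite{FD}
necessary and sufficient conditions for a distribution to be
superstatistical were given, but they involve its derivatives of all orders
at all energies. In \cite{Davis} one temperature distribution is selected
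from the data by maximizing entropy, which does not delimit the others.
Mixtures of the same mathematical form describe accelerators with different
maximal energies \cite{KS,EOU,Evoli}; they have been studied for chosen
distributions (power law, broken power law, log-normal). In this paper we
treat all profiles $C(T)$ with values in a given interval at once. We obtain
a necessary and sufficient condition for finitely many data to be
reproduced, the exact envelope of all spectra passing through them and, as
a special case, the smallest possible width of the knee. The method
descends from the Markov--Krein theory of moments \cite{KarlinStudden}. The
closest result known to us is that of \cite{ENT}, where two extremal
families solve the moment problem for log-concave densities. In our case
the constraint is a two-sided bound on the logarithmic slope, and the
extremal densities are different.

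Two limitations should be kept in mind. We take over from \cite{source} the
interpretation of $C$ as a heat capacity, but the derivations use it only as
the logarithmic slope of the temperature distribution. Also, we perform no
new fit, and compare our bounds only with published fit parameters.

Section \ref{sec:II} formulates GNTA for a general $C(T)$. The bounds are
derived and confronted with data in Section \ref{sec:III}. Section
\ref{sec:IV} deals with composition, propagation and nonthermal sources, and
Section \ref{sec:V} contains our conclusions.

\section{Nonextensive statistics with a variable heat capacity}\label{sec:II}

\subsection{Generalities}\label{sec:IIA}

In \cite{WW} the temperature of a small part of the source follows a
Langevin equation with multiplicative noise. We let its relaxation time
$\tau$ depend on temperature,
\begin{equation}
\frac{dT}{dt}=\phi-\frac{T}{\tau(T)}-T\xi(t),\qquad
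\langle\xi(t)\xi(t')\rangle=2D\,\delta(t-t'),
\end{equation}
where the Stratonovich rule is understood and the constant $\phi$ contains
the viscous heating of \cite{source}. For $y=\ln\beta$, $\beta=1/T$, the
noise is additive, $dy/dt=1/\tau-\phi e^y+\xi$. The stationary density of
$y$ therefore satisfies $D\rho'=(1/\tau-\phi e^y)\rho$, which gives
\begin{equation}
\rho(y)=g(y)\,e^{-\mu\beta},\qquad
\frac{d\ln g}{dy}=C\equiv\frac{1}{D\tau},\qquad \mu=\frac{\phi}{D}.
\label{eq:g}
\end{equation}
Averaging the Boltzmann factor and including the density of states, as in
\cite{source}, one gets the flux
\begin{equation}
\Phi(E)=E^2P(E),\qquad P(E)=\int_{-\infty}^{\infty}dy\;g(y)\,e^{-\beta(E+\mu)},
\label{eq:P}
\end{equation}
with the normalization absorbed in $g$. For constant $C$ this is the Tsallis
distribution, $P\propto(1+E/\mu)^{-C}$, with $q=1+1/C$ and
$T_{eff}=\mu/C$. Notice that $g$ stays continuous when $C$
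jumps.\footnote{In \cite{source} the two gamma densities are normalized
separately. At the matching temperature $T_{cut}$ they are proportional to
$(C_iT/T_{cut})^{C_i}/\Gamma(C_i)$, and for the parameters quoted there
($C_i=4.67$ and $5$, $T/T_{cut}=10^{-7}$) they differ by two orders of
magnitude. Read literally, that prescription gives a step in the flux in
addition to the change of slope.} The heating only shifts the energy by
$\mu$, which is about $0.5$ GeV for $T_{eff}=100$ MeV. We put $\mu=0$ from
now on; the results for $P$ hold for $\mu>0$ with $E$ replaced by $E+\mu$.

We call $g$ \emph{admissible} if its profile $C$ is a measurable function
with $C_1\le C\le C_2$, where $0<C_1<C_2$ are fixed, and we write
$\Delta=C_2-C_1$. The condition $C_1g\le g'\le C_2g$ is linear, so positive
combinations of admissible functions are admissible. It also implies
\begin{equation}
\min\left(\beta^{C_1},\beta^{C_2}\right)\le\frac{g(y)}{g(0)}
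\le\max\left(\beta^{C_1},\beta^{C_2}\right),
\label{eq:dom}
\end{equation}
so that $P$ and all its derivatives are finite for $E>0$. A
\emph{staircase} with $k$ jumps is an admissible $g$ whose profile takes
only the values $C_1$ and $C_2$ and switches between them at $k$
temperatures. Its \emph{hot value} is the one taken as $T\to\infty$. A
staircase is a power of $\beta$ on each of $k+1$ intervals, hence its
spectrum is a finite sum of incomplete gamma functions.

\subsection{Energy spectrum}\label{sec:IIB}

Let $n(E)=-d\ln P/d\ln E=\gamma(E)+2$ and $z=\beta E$, and let
$\langle\dots\rangle$ denote the average with the weight $g\,e^{-z}/P$, i.e.,
over the regions which emit the particles of energy $E$. Differentiating
Eq.~(\ref{eq:P}), and using $\int dy\,(g\,e^{-z})'=0$, we find
\begin{equation}
n=\langle z\rangle=\langle C\rangle .
\label{eq:n}
\end{equation}
This is the exact form of the relation $C=\gamma+2$ of \cite{source}. One
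more differentiation gives
\begin{equation}
\frac{d\gamma}{d\ln E}=n+n^2-\frac{E^2P''}{P}
=n-{\rm Var}(z)=-\langle (z-n)\,C\rangle .
\label{eq:nprime}
\end{equation}

The first equality in Eq.~(\ref{eq:n}) holds for any mixture of Boltzmann
factors. By Markov's inequality, the fraction of particles of energy $E$
which come from regions colder than $T_*$ is at most $nT_*/E$. For $E=1$ PeV
and $T_*=100$ MeV this is about $5\cdot10^{-7}$. The knee thus reflects the
behavior of $C$ at temperatures of the order of $E/n$, whatever the heating.
In particular, heating cannot make a transition at MeV temperatures visible
at PeV energies, as was hoped in \cite{source}.

\subsection{The width of the knee}\label{sec:IIC}

Experiments describe the knee by \cite{LHAASO1,Lipari}
\begin{equation}
\Phi\propto E^{-\gamma_1}\left[1+(E/E_b)^s\right]^{-\Delta\gamma/s},
\qquad \Delta\gamma=\gamma_2-\gamma_1,
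\label{eq:fit}
\end{equation}
where $s$ is the sharpness and $w=1/s$ the width. For this function
\begin{equation}
s=\frac{4}{\Delta\gamma}\,\frac{d\gamma}{d\ln E}
\qquad\text{at the point where}\quad\gamma=\tfrac12(\gamma_1+\gamma_2),
\label{eq:s}
\end{equation}
and we use Eq.~(\ref{eq:s}) as the definition of $s$ for any spectrum. In
fits $s$ is free. We shall see that in GNTA it is bounded.

\section{Results}\label{sec:III}

\subsection{Spectra passing through given data}\label{sec:IIIA}

Suppose that $P$ is prescribed at $N\ge1$ energies $0<E_1\le\dots\le E_N$. An
energy listed $r$ times means that $P,P',\dots,P^{(r-1)}$ are prescribed
there. An admissible $g$ reproducing these data will be called a solution.
Our main result is the following.

\medskip
\noindent\emph{If a solution exists, then exactly one of two cases occurs.}

\noindent$(a)$ \emph{The solution is unique, and it is a staircase with at
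most $N-2$ jumps.}

\noindent$(b)$ \emph{Exactly two solutions are staircases with $N-1$ jumps,
one with hot value $C_1$ and spectrum $P_1$, the other with hot value $C_2$
and spectrum $P_2$. The spectrum $P$ of every other solution satisfies}
\begin{equation}
\Pi(E)\,P_2(E)<\Pi(E)\,P(E)<\Pi(E)\,P_1(E),\qquad
\Pi(E)=\prod_{i=1}^N(E-E_i),
\label{eq:main}
\end{equation}
\emph{for all $E>0$ different from the $E_i$, and at each such $E$ every
value in this range occurs.}
\medskip

The derivation consists of four steps.

$(i)$ \emph{Counting zeros.} We need the rule of signs for Laplace
transforms \cite{PS}, and recall its proof in order to fix the sign. Let
$L(E)=\int dy\,f(y)e^{-\beta E}$ converge absolutely for $E>0$, with $f$ not
zero almost everywhere, and let
\begin{equation}
f\prod_{j=1}^{l}(\beta_j-\beta)\ge0
\label{eq:signs}
\end{equation}
for some numbers $\beta_j\ge0$. Then $L$ has at most $l$ positive zeros,
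counted with multiplicity, and if it has $l$, it is positive beyond the last
one. Indeed, the operator $e^{-\beta_jE}\frac{d}{dE}e^{\beta_jE}$ multiplies
$f$ by $\beta_j-\beta$ and, by Rolle's theorem, removes at most one zero.
Applying all $l$ operators leaves a strictly positive function, which proves
the first claim. If $L$ has $l$ zeros, each operator removes exactly one,
and the new zeros are those supplied by Rolle's theorem. None of them lies
beyond the last old zero. There $e^{\beta_jE}L$ is therefore monotonic,
starts from zero, and has the sign of its derivative. The sign beyond the
last zero is thus the same at every stage, i.e., positive.

$(ii)$ \emph{Comparison with a staircase.} Let $g_*$ be a staircase with $k$
jumps and hot value $C_2$, and let $g\ne g_*$ be admissible. The derivative
of $\ln(g/g_*)$ is $C-C_*$. As $\beta$ grows, the ratio $g/g_*$ is therefore
nonincreasing on the first of the $k+1$ intervals, nondecreasing on the
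second, and so on. In the $j$-th interval take for $\beta_j$ a point where
the ratio crosses $1$, or the appropriate end point if there is no crossing.
Then $f=g-g_*$ satisfies Eq.~(\ref{eq:signs}) with $l=k+1$ (or with $l=k$,
if the last point is infinite). Hence $P-P_*$ has at most $k+1$ zeros, and
if it has $k+1$, it is positive beyond the last one. For hot value $C_1$ the
same argument applies to $g_*-g$.

$(iii)$ \emph{Boundary points are staircases.} Any $m$ data of the kind
considered are, up to sign, integrals of $g$ with $m$ kernels
$\beta^je^{-\beta E_i}$. As $g$ runs over the admissible functions they fill
a convex set $K_m\subset\mathbb R^m$. Suppose that the point corresponding to
$g_*$ is not interior to $K_m$. A supporting hyperplane then provides a
nonzero combination $h$ of the kernels such that
\begin{equation}
\int dy\,(g-g_*)\,h\ge0\quad\text{for all admissible }g.
\label{eq:support}
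\end{equation}
Taking $g=(1\pm\epsilon)g_*$ shows that $\int dy\,g_*h=0$, so that
$H(y)=\int_y^\infty dy'\,g_*h$ vanishes at both $y=\pm\infty$. The
exponential polynomial $h$ has at most $m-1$ real zeros in $\beta$
\cite{PS}. Since $H'=-g_*h$, Rolle's theorem leaves at most $m-2$ finite
zeros for $H$. Now let $\delta C$ equal $C_i-C_*$ on a bounded interval $J$,
with $i=1$ or $2$, and vanish elsewhere. The function
$g=g_*\exp(\epsilon\int_{-\infty}^y\delta C)$ is admissible for
$0\le\epsilon\le1$, and to first order in $\epsilon$ Eq.~(\ref{eq:support})
reads
\begin{equation}
\int_Jdy\,(C_i-C_*)\,H\ge0 .
\end{equation}
As $J$ is arbitrary, $C_*=C_1$ almost everywhere on $\{H>0\}$ and $C_*=C_2$
almost everywhere on $\{H<0\}$. Thus $g_*$ is a staircase with at most $m-2$
jumps.

$(iv)$ \emph{Conclusion.} If some solution is a staircase with at most $N-2$
jumps, it is the only one. Otherwise a difference of two spectra would have
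$N$ zeros, whereas $(ii)$ allows $N-1$. By $(iii)$ this settles the case of
data on the boundary of $K_N$, which is case $(a)$.

Let the data be interior to $K_N$, and put $g_0=\beta^{(C_1+C_2)/2}$. For
small $t>0$ there is then an admissible $\tilde g$ such that
$\bar g=(1-t)\tilde g+tg_0$ is a solution. The profile of $\bar g$ lies
strictly between $C_1$ and $C_2$. So $\bar g$ is not a staircase, and no
solution can be a staircase with fewer than $N-1$ jumps. Fix an energy $E_0$
different from the $E_i$. By Eq.~(\ref{eq:dom}) the value $P(E_1)$ confines
$g(0)$ between two positive constants, and the functions $\ln g$ have a
common Lipschitz constant. The Arzel\`a--Ascoli theorem and dominated
convergence show that $P(E_0)$ attains its maximum and its minimum over the
solutions. Both give boundary points of $K_{N+1}$, hence, by $(iii)$,
staircases with exactly $N-1$ jumps.

According to $(ii)$, the spectrum of such a staircase meets that of any other
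solution only at the $N$ data, and their difference has the sign stated in
Eq.~(\ref{eq:main}). In particular $\bar P(E_0)$ equals neither extreme, so
the two staircases are distinct. Two distinct solutions with $N-1$ jumps
cannot have the same hot value, since each would then lie above the other
for $E>E_N$. There are therefore exactly two, and the intermediate values
are reached by their convex combinations. This proves $(b)$.

\medskip
To sum up, $N$ data are compatible with GNTA if and only if they are
reproduced by a staircase with at most $N-1$ jumps. The search over all
functions $C(T)$ is reduced, without approximation, to a search over at most
$N$ numbers, namely the jump temperatures and the normalization. The same
holds for data with errors. The minimum of
$\chi^2=\sum_i[P(E_i)-p_i]^2/\sigma_i^2$, with $p_i>0$, is attained at a
unique point of the closed convex cone $K_N\cup\{0\}$, different from $0$.
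If it is positive, this is a boundary point, and the best of all profiles is
a unique staircase with at most $N-2$ jumps.

\subsection{The sharpest knee}\label{sec:IIIB}

Take $N=2$ and $E_1=E_2$, i.e., prescribe the flux and its index at one
energy, with $C_1<n<C_2$. The constant profile $C=n$ is a solution and is
not a staircase, so we are in case $(b)$, and
\begin{equation}
P_2(E)\le P(E)\le P_1(E)\qquad\text{for all }E>0 .
\label{eq:envelope}
\end{equation}
Here $P_2$ has a single jump and describes a knee, while $P_1$ has the
opposite jump and describes an ``ankle''. For any other solution the zeros
of the differences at $E_1$ are exactly double, so $P_2''<P''<P_1''$ there.
By Eq.~(\ref{eq:nprime}), \emph{at a given value of $\gamma$ the abrupt change
of heat capacity makes the index grow faster than any other admissible
profile does}, and the opposite change makes it fall fastest.

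Both limits are explicit. Let $C=C_h$ above the temperature $T_c$ and
$C=C_c$ below it, and put $\zeta=E/T_c$. Then $P\propto e^{-\zeta}(a+b)$,
where\footnote{This sum of two incomplete gamma functions also appears in
\cite{EOU}, as the spectrum of accelerators with a broken power-law
distribution of maximal rigidities. The new point is its extremal property.}
\begin{equation}
a=\int_0^1dt\;t^{C_h-1}e^{\zeta(1-t)},\qquad
b=\int_1^\infty dt\;t^{C_c-1}e^{\zeta(1-t)} .
\label{eq:ab}
\end{equation}
Integration by parts gives $\zeta a'=(\zeta-C_h)a+1$ and
$\zeta b'=(\zeta-C_c)b-1$, from which
\begin{equation}
n=\frac{C_ha+C_cb}{a+b},\qquad
\frac{d\gamma}{d\ln E}=\frac{C_h-C_c}{a+b}-(n-C_1)(C_2-n).
\label{eq:step}
\end{equation}
The ratio $a/b$ increases with $\zeta$ from $0$ to $\infty$, so each $n$ fixes
one $\zeta$. Eq.~(\ref{eq:step}) with $(C_h,C_c)=(C_2,C_1)$ is the exact upper
limit of $d\gamma/d\ln E$, and with $(C_h,C_c)=(C_1,C_2)$ the exact lower
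limit.

Suppose now that $C$ stays between the values which correspond to the two
observed slopes, $C_i=\gamma_i+2$. This is true, in particular, of every
monotonic transition between them. The midpoint in Eq.~(\ref{eq:s}) is then
$a=b$, and we obtain
\begin{equation}
s\le s_{max}=\frac{2}{a(\zeta_*)}-\Delta,\qquad a(\zeta_*)=b(\zeta_*),
\label{eq:smax}
\end{equation}
with $C_h=C_2$ and $C_c=C_1$. Equality holds only for the abrupt change, with
$T_c=E_b/\zeta_*$, where $E_b$ is the energy of the midpoint.

There is also an elementary form of the bound, valid for any $C_1$ and $C_2$.
For the extremal profile, $C=C_2-\Delta\,\theta(z-\zeta)$, the last expression
in Eq.~(\ref{eq:nprime}) gives
\begin{equation}
\frac{d\gamma}{d\ln E}=\Delta\,\langle(z-n)\,\theta(z-\zeta)\rangle
\le\Delta\,\langle(z-n)_+\rangle ,
\end{equation}
where $x_+=\max(x,0)$. We compare the density $p(z)$ defining this average
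with $p_n(z)=z^{n-1}e^{-z}/\Gamma(n)$, by the crossing argument of
\cite{KN}. Both are normalized and have mean $n$. Their ratio $p/p_n$ rises
from zero as $z^{C_2-n}$ for $z<\zeta$ and falls to zero as $z^{C_1-n}$ for
$z>\zeta$. Hence $p-p_n$ has the signs $-,+,-$, with two crossing points.
The convex function $(z-n)_+$ minus its chord through these points has,
weakly, the signs $+,-,+$, and the chord does not contribute to the integral
with $p-p_n$. Therefore
$\langle(z-n)_+\rangle\le\int_n^\infty dz\,(z-n)p_n=n^ne^{-n}/\Gamma(n)$.
With Stirling's inequality we arrive, for every admissible profile, at
\begin{equation}
\frac{d\gamma}{d\ln E}\le(C_2-C_1)\,\frac{n^ne^{-n}}{\Gamma(n)}
<(C_2-C_1)\sqrt{\frac{\gamma+2}{2\pi}} .
\label{eq:simple}
\end{equation}
The first coefficient is the best possible for each $n$. To see this, let
$C_1,C_2\to n$ at $\zeta=n$ in Eq.~(\ref{eq:step}); then
$a+b\to e^nn^{-n}\Gamma(n)$. The constant $1/\sqrt{2\pi}$ in the second is
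approached as $n\to\infty$.

\subsection{Comparison with the observed knee}\label{sec:IIIC}

Eq.~(\ref{eq:smax}) is easily evaluated from the series
\begin{equation}
A_C(\zeta)=\sum_{j\ge0}\frac{\zeta^j}{C(C+1)\cdots(C+j)},\qquad
a=A_{C_2},\qquad b=e^\zeta\zeta^{-C_1}\Gamma(C_1)-A_{C_1}.
\end{equation}
The results for the central values of the LHAASO slopes (rounded in the case
of protons) are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lccccccl}
\hline
 & $\gamma_1$ & $\gamma_2$ & $\zeta_*$ & $a(\zeta_*)$ & $s_{max}$ & $w_{min}$ & measured\\
\hline
all particles \cite{LHAASO1} & 2.741 & 3.128 & 4.62 & 0.540 & 3.32 & 0.30 & $s=4.2\pm0.1\pm0.5$\\
protons \cite{LHAASO2} & 2.5 & 3.5 & 4.71 & 0.482 & 3.15 & 0.32 & $w=0.27\pm0.07\pm0.09$\\
\hline
\end{tabular}
\caption{Largest sharpness and smallest width, $w_{min}=1/s_{max}$, of the
knee of a thermal source with $\gamma_1+2\le C\le\gamma_2+2$. The errors are
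statistical and systematic, respectively.}
\label{tab}
\end{table}

For an abrupt change these numbers are predictions with no free parameter,
and the measured positions of the knee, $3.67$ and $3.3$ PeV, give
$T_c\simeq0.8$ and $0.7$ PeV. The proton width agrees with the prediction
within errors. The all-particle sharpness exceeds the bound by about nine
statistical errors, but by only $1.7$ standard deviations when the
systematic error is added in quadrature. The model is therefore not
excluded.\footnote{The measured $s$ is a parameter of the fit
(\ref{eq:fit}), and its identification with the local derivative
(\ref{eq:s}) relies on that form. The test of Section \ref{sec:IIIA} uses
flux values only and is free of this assumption.} However, no smoothing of
the transition and no addition of intermediate steps can improve the
agreement. If $s=4.2$ is confirmed, then $d\gamma/d\ln E=0.406$ at $n=4.935$,
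where $n^ne^{-n}/\Gamma(n)=0.871$. Eq.~(\ref{eq:simple}) then requires
$C_2-C_1\ge0.466$, which is $20\%$ more than the observed
$\Delta\gamma=0.387$. The heat capacity would have to be nonmonotonic and to
overshoot at least one of its asymptotic values.

\subsection{Unrestricted temperature fluctuations}\label{sec:IIID}

One may ask what remains if nothing is assumed about the source. Let $P$ be
any positive mixture of Boltzmann factors, and suppose only that the index
of the spectrum itself stays in a window, $|n(E)-n_0|\le\kappa=\Delta/2$ for
all $E>0$. We shall show that, at fixed $n_0>0$,
\begin{equation}
\sup\left|\frac{d\gamma}{d\ln E}\right|
=\frac{\Delta}{\pi}\ln\frac1\Delta\,\bigl[1+o(1)\bigr]
\qquad(\Delta\to0),
\label{eq:log}
\end{equation}
the supremum being taken over all such mixtures and all energies. A bound
thus survives, but it is weaker than Eq.~(\ref{eq:simple}) by a logarithm.

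The value (\ref{eq:log}) is reached by log-periodic oscillations, of the kind
discussed for Tsallis distributions in \cite{WWlog}. For
$g=\beta^{n_0}(1+\cos\omega y)$ and $x=\ln E$ one has
\begin{equation}
P=\Gamma(n_0)E^{-n_0}\left[1+\epsilon\cos(\omega x-\psi)\right],\qquad
\epsilon e^{i\psi}=\Gamma(n_0+i\omega)/\Gamma(n_0).
\end{equation}
The index oscillates about $n_0$ with amplitude
$\epsilon\omega/\sqrt{1-\epsilon^2}$, and its derivative at $\omega x=\psi$ is
$\epsilon\omega^2/(1+\epsilon)$. Since $\ln\epsilon\sim-\pi\omega/2$ for large
$\omega$, the amplitude equals $\kappa$ for some
$\omega\sim(2/\pi)\ln(1/\kappa)$. The derivative is then asymptotically
$\kappa\omega$, as required.

For the upper bound we adapt the interpolation proof of Bernstein's
inequality \cite{Boas}. Choose units in which the energy of interest is $1$,
let $\kappa\le1/2$, and put $F(u)=e^{n_0u}P(e^u)/P(1)$. On the real axis
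$F'=(n_0-n)F$, so that $|F'(x)|\le\kappa e^{\kappa|x|}$ and
$F''(0)=(n_0-n)^2-d\gamma/d\ln E$. For $u=x+iv$ with $|v|\le\eta<\pi/2$,
positivity of the mixture gives
\begin{equation}
|P(e^u)|\le P(e^x\cos v)\le\frac{P(e^x)}{(\cos\eta)^{n_0+\kappa}},\qquad
|e^uP'(e^u)|\le\frac{n_0+\kappa}{\cos\eta}\,P(e^x\cos v).
\end{equation}
The function $G(u)=F'(u)/\cosh\kappa u$ is therefore analytic in this strip
and bounded there by a constant $M$ depending only on $n_0$ and $\eta$.
Moreover $G'(0)=F''(0)$, and on the real axis
$|G(x)|\le\kappa(1+\tanh\kappa|x|)\le\kappa(1+\sqrt{\kappa|x|})$. We integrate
$G(u)/(u^2\cos\sigma u)$ around the strip. The poles are at $0$ and at
$x_j=(j+\frac12)\pi/\sigma$, and $|\cos\sigma u|\ge\sinh\sigma\eta$ on the
edges. The residue theorem yields
\begin{equation}
|F''(0)|\le\sum_{j\in\mathbb Z}\frac{|G(x_j)|}{\sigma x_j^2}
+\frac{M}{\eta\sinh\sigma\eta}
\le\kappa\sigma+2\kappa\sqrt{\kappa\sigma}+\frac{M}{\eta\sinh\sigma\eta},
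\end{equation}
where we used $\sum_j(j+\frac12)^{-2}=\pi^2$ and
$\sum_j|j+\frac12|^{-3/2}<2\pi^{3/2}$. The choice
$\sigma=\eta^{-1}\ln(1/\kappa)$ gives
$|d\gamma/d\ln E|\le(\kappa/\eta)\ln(1/\kappa)+O(\kappa)$. As $\eta$ may be
arbitrarily close to $\pi/2$, Eq.~(\ref{eq:log}) follows. It shows that in
Section \ref{sec:IIIB} the assumption on the range of $C$ cannot be replaced
by the same assumption on the range of $\gamma+2$.

\section{Composition, propagation and other sources}\label{sec:IV}

So far we have discussed one species at one source. Suppose that the
observed flux is a superposition $\sum_jw_j\Phi_j(E/r_j)$, with $w_j,r_j>0$,
of spectra with admissible $g_j$. It has the form (\ref{eq:P}) with
\begin{equation}
g(y)=\sum_jw_j\,r_j^{-2}\,g_j(y+\ln r_j),
\label{eq:mix}
\end{equation}
which is again admissible. The same is true of a convergent integral in place
of the sum. This covers a mixture of nuclei whose knees scale with charge or
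mass, a mixture of sources with different $T_c$, reacceleration by a random
factor independent of energy, and a constant relative energy resolution. All
bounds of Sections \ref{sec:IIIA} and \ref{sec:IIIB} hold unchanged in the
presence of these effects, provided that the heat capacity of every
component lies in $[C_1,C_2]$.

Escape from the Galaxy multiplies the flux by $E^{-\delta}$. One then has to
put $n=\gamma+2-\delta$, and Eq.~(\ref{eq:simple}) becomes more restrictive.
For the all-particle slopes its first inequality gives $s\le3.49$ at
$\delta=0$ and $s\le3.26$ at $\delta=0.6$. A break in the propagation itself
is a different mechanism, to which the bounds do not apply.

The argument extends to nonthermal sources. Consider, as in \cite{EOU},
accelerators whose propagated spectra are
$E^{-\gamma_1}\exp[-(E/E_{max})^\lambda]$, with some distribution of $E_{max}$.
Then $P=E^{\gamma_1}\Phi$ is a mixture of the form (\ref{eq:P}) in the
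variable $X=E^\lambda$, with $\beta=E_{max}^{-\lambda}$ and
$n=(\gamma-\gamma_1)/\lambda$. Positivity of the variance in
Eq.~(\ref{eq:nprime}) already gives $s\le2\lambda$. Let us assume in addition
that the weight of the sources per unit $\ln E_{max}$ nowhere falls faster
than $E_{max}^{-\Delta\gamma}$, the tail which produces the slope $\gamma_2$.
It may rise in any way. This means that $g\beta^{-C}$ is nonincreasing, with
$C=\Delta\gamma/\lambda$.

We compare $g$ with the Pareto distribution
$g_*\propto\beta^C\theta(\beta_0-\beta)$. Its spectrum is
$P_*\propto e^{-\zeta}A_C(\zeta)$, where $\zeta=\beta_0X$, and
\begin{equation}
n=C-\frac1{A_C},\qquad
\frac{dn}{d\ln X}=\frac{\zeta-C}{A_C}+\frac1{A_C^2}.
\end{equation}
This index runs over $(0,C)$, so $P_*$ can be matched to $P$ and $P'$ at the
midpoint $n=C/2$. The ratio $g/g_*$ is nonincreasing for $\beta<\beta_0$, and
$g\ge g_*=0$ beyond. Hence $g-g_*$ satisfies Eq.~(\ref{eq:signs}) with $l=2$,
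and step $(i)$ gives $P''\ge P_*''$ at the matching point. Using
$d\gamma/d\ln E=\lambda^2\,dn/d\ln X$ we obtain the optimal bound
\begin{equation}
s\le\lambda\,(2\zeta_*-C),\qquad C\,A_C(\zeta_*)=2 .
\label{eq:pop}
\end{equation}
For $\Delta\gamma=0.387$ and $\lambda=1,2,3$ one has $\zeta_*=0.916$, $0.806$,
$0.769$, and $s\le1.45$, $2.84$, $4.22$, respectively. The first two limits
lie below the all-particle measurement by about $5$ and $2.7$ standard
deviations. Under the stated assumptions the knee thus calls for cutoffs
with $\lambda$ of about $3$ or more. By the argument of Eq.~(\ref{eq:mix})
this allows for any composition with a common slope $\gamma_1$. It does not
cover components with different slopes, or log-normal tails such as that
fitted with sharp cutoffs in \cite{Evoli}.

\section{Summary and conclusions}\label{sec:V}

We have extended the nonextensive thermal description of the knee
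\cite{source} from one abrupt change of heat capacity to an arbitrary
profile $C(T)$ in a given range, and we have characterized the finite sets of
data which it can reproduce. Abrupt changes turn out to be the extremal
members of this class. Profiles with at most $N-1$ jumps reproduce any $N$
attainable data, and two of them bound the flux at every other energy,
Eq.~(\ref{eq:main}).

The main physical consequence is that the knee of a thermal source has a
minimal width, fixed by the two slopes alone as long as $C$ does not
overshoot. It equals $0.30$ for the all-particle spectrum and $0.32$ for
protons. Mixing of species or sources and a finite resolution cannot reduce
it. The proton data are consistent with this limit, while the all-particle
knee is sharper by $1.7$ standard deviations. Without any restriction on $C$
the bound on $d\gamma/d\ln E$ weakens, for a small change of slope, only by
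a logarithm, Eq.~(\ref{eq:log}). For ordinary accelerators the same reasoning
constrains the shape of the cutoff, Eq.~(\ref{eq:pop}).

These results do not supply a physical source with the required properties.
Eq.~(\ref{eq:n}) places the transition at $T_c\simeq0.8$ PeV, far above the
scale of nucleon superfluidity considered in \cite{source}. They do make the
approach testable. If the central value $s=4.2$ persists while its
systematic error is reduced from $0.5$ to about $0.1$, every thermal source
with a monotonic heat capacity will be ruled out as the sole origin of the
knee.

\end{document}
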